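# Where the Lipschitz derivatives of a continuous function are infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Buczolich, Hanson, Rmoutil and Zürcher that every $F_{\sigma\delta}$ subset of $\mathbb R$ is the set where $\operatorname{lip}f=\infty$ for some continuous $f$. More generally, we determine all possible joint positions of the non-differentiability set of a continuous function on $\mathbb R$ and the sets where its little, big and local Lipschitz derivatives are infinite. We also show that the analogous conjecture fails in every dimension $d\ge2$, even for $F_\sigma$ sets.

## 1. Introduction

For a continuous $f\colon\mathbb R^d\to\mathbb R$ put
$$q_f(x,r)=\max_{|y-x|\le r}\frac{|f(y)-f(x)|}{r},\qquad \operatorname{lip}f(x)=\liminf_{r\to0}q_f(x,r),\qquad \operatorname{Lip}f(x)=\limsup_{r\to0}q_f(x,r).$$
Let $\ell_f^\infty=\{\operatorname{lip}f=\infty\}$ and $L_f^\infty=\{\operatorname{Lip}f=\infty\}$. Let $\mathbb L_f^\infty$ be the set of points with no neighbourhood on which $f$ is Lipschitz. Let $N_f$ be the set of points at which $f$ has no finite derivative.

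### Previous results

On the line, Zahorski [Z1] characterized the sets $N_f$. Buczolich, Hanson, Rmoutil and Zürcher [BHRZ] showed that the sets $L_f^\infty$ are exactly the $G_\delta$ sets. They proved that $\ell_f^\infty$ is always $F_{\sigma\delta}$, and that every $F_\sigma$ set and every $G_\delta$ set occurs as $\ell_f^\infty$. They conjectured that every $F_{\sigma\delta}$ set occurs.

Rmoutil and Zürcher [RZ] proved the conjecture for sets of measure zero, with $f$ nondecreasing and absolutely continuous, and restated the general case as a conjecture.

For functions with $\ell_f^\infty=\emptyset$, Hanson characterized $N_f$ up to a null set [H1] and $L_f^\infty$ exactly [H2]. The latter sets are the *trim* $G_\delta$ sets, those having full measure in no interval.

Maslyuchenko and Wójcicki [MW, Problem 1] asked for a description of the triples $(\ell_f^\infty,L_f^\infty,\mathbb L_f^\infty)$ on a metric space. They showed that every open subset of a normed space occurs as $\ell_f^\infty$.

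### New results

**Theorem 1.** *Let $A,B,C,N\subset\mathbb R$. There is a continuous $f\colon\mathbb R\to\mathbb R$ with*
$$\ell_f^\infty=A,\qquad L_f^\infty=B,\qquad \mathbb L_f^\infty=C,\qquad N_f=N$$
*if and only if the following conditions hold.*

- **(i)** *$A$ is $F_{\sigma\delta}$, $B$ is $G_\delta$, and $A\subset B$.*
- **(ii)** *For every open interval $I$, either $A\cap I$ is uncountable or $|I\setminus B|>0$.*
- **(iii)** *$C$ is closed, $B\subset C$, and $\operatorname{int}C\subset\overline B$.*
- **(iv)** *$N$ is $G_{\delta\sigma}$, $B\subset N$, and $|N\setminus B|=0$.*

This solves the problem of [MW] on the line. Part (a) of the following corollary proves the conjecture of [BHRZ], and part (c) removes the null-set ambiguity from [H1].

**Corollary 2.** *For continuous functions on $\mathbb R$:*

- **(a)** *The sets $\ell_f^\infty$ are exactly the $F_{\sigma\delta}$ sets. The function can be chosen differentiable almost everywhere outside the given set.*
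- **(b)** *The sets $\ell_f^\infty$ with $f$ nowhere differentiable are exactly the $F_{\sigma\delta}$ sets that are uncountable in every interval.*
- **(c)** *The sets $N_f$ with $\operatorname{lip}f$ finite everywhere are exactly the unions of a trim $G_\delta$ set and a null $G_{\delta\sigma}$ set.*

In higher dimensions there is a geometric obstruction, and even the $F_\sigma$ theorem of [BHRZ] fails. Write $\mathcal H^1$ for one-dimensional Hausdorff measure.

**Theorem 3.** *Let $d\ge2$.*

- **(a)** *There are $F_\sigma$ sets $A_0\subset A_1\subset\mathbb R^d$, with $A_0$ contained in countably many lines and $A_1$ of full Lebesgue measure, such that no continuous $f$ satisfies $A_0\subset\ell_f^\infty\subset A_1$.*
- **(b)** *Every $F_\sigma$ set $A\subset\mathbb R^d$ with $\mathcal H^1(A)=0$ equals $\ell_f^\infty$ for some continuous $f$.*

Thus the least Hausdorff dimension of an $F_\sigma$ counterexample is exactly one. We do not obtain a full characterization for $d\ge2$.

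### Method

We first construct a function with the required behaviour at the points of one compact nowhere dense set (Proposition 5). That set may have positive measure, so monotone functions cannot be used, and cancellation must be controlled. The key estimate is a lower bound for the oscillation on *every* interval. It allows us to iterate the construction and to control the points that are never treated.

The coding by nested or disjoint compact sets, and the use of summands with derivative one on those sets, follow [RZ]. Making $\operatorname{lip}f$ small with functions that are locally constant off closed sets is a device of [BHRZ]. Hanson [H2] combines it with zigzags. The set $T$ in Section 6 is of the type used by Preiss [P] in differentiability theory.

## 2. Preliminaries

We use the following known results about continuous functions on $\mathbb R$.

- **(Q1)** $\ell_f^\infty$ is $F_{\sigma\delta}$ and $L_f^\infty$ is $G_\delta$ [BHRZ]. Also $|N_f\setminus L_f^\infty|=0$, by Stepanov's theorem.
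- **(Q2)** If $\ell_f^\infty$ is countable, then $f$ is differentiable on a set of positive measure in every interval [BC].
- **(Q3)** $N_f$ is $G_{\delta\sigma}$. Every null $G_{\delta\sigma}$ set is $N_z$ for some Lipschitz function $z$ [Z1, FP].
- **(Q4)** If every point of an $F_\sigma$ set $E$ is a density point of $E$, there is an approximately continuous $\varphi\colon\mathbb R\to[0,1]$ with $\{\varphi>0\}=E$. The indefinite integral of $\varphi$ is differentiable everywhere [Z2; Br, Chapter II].

Intervals are nondegenerate. We write $I(x,r)=[x-r,x+r]$ and $\omega(f,I)=\sup_If-\inf_If$. Thus
$$q_f(x,r)\le \omega(f,I(x,r))/r\le2q_f(x,r).$$

For a closed set $H$ let
$$\delta_H(x)=\min\{1,\operatorname{dist}(x,H)\}^2,\qquad \delta_\emptyset=1.$$
This function is $2$-Lipschitz. Any function bounded in absolute value by a multiple of $\delta_H$ has derivative zero at every point of $H$.

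A *tiling* of an open set $U\subset\mathbb R$ is obtained by choosing, in each component, an increasing sequence of *nodes* $(t_i)_{i\in\mathbb Z}$ tending to the two ends of the component. The *tiles* are the intervals $[t_i,t_{i+1}]$. A tiling can be chosen to refine any open cover of $U$, with nodes in any given dense set.

An open subset of a totally disconnected compact metric space is a countable disjoint union of clopen sets. Applying this to the differences $K_n\setminus\bigcup_{m<n}K_m$ gives the following fact.

**(D)** *A countable union of totally disconnected compact sets $K_n\subset\mathbb R^d$ is a countable disjoint union of compact sets.*

In Sections 3 and 4 we fix $A\subset B$ satisfying (i). Call a function $f$ **correct at $x$** if

- $\operatorname{lip}f(x)=\infty$, in case $x\in A$;
- $\operatorname{lip}f(x)<\infty=\operatorname{Lip}f(x)$, in case $x\in B\setminus A$;
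- $f$ is differentiable at $x$, in case $x\notin B$.

Correctness at $x$ is a local property. It is preserved by multiplying by a nonzero constant and by adding a function differentiable at $x$. In particular, *a perturbation bounded by a multiple of $\delta_H$ preserves continuity and correctness at all points of $H$.*

## 3. Correctness on a nowhere dense set

**Lemma 4.** *Let $F\subset\mathbb R$ be nonempty, compact and nowhere dense. There are nonempty compact sets $F_n\subset F$ and numbers $\alpha_n\le\beta_n$ in $\{0,1\}$, for $n\ge1$, with the following properties.*

- **(a)** *If $m<n$, then either $F_n\cap F_m=\emptyset$, or $F_n\subset F_m$ and $\beta_n\le\beta_m$.*
- **(b)** *Every $x\in F$ lies in $F_n$ for infinitely many $n$.*
- **(c)** *A point $x\in F$ lies in $A$ if and only if $\sum_{n:\,x\in F_n}\alpha_n=\infty$. It lies in $B$ if and only if $\beta_n=1$ whenever $x\in F_n$.*

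*Proof.* Write $A\cap F$ as a decreasing intersection of $F_\sigma$ subsets of $F$. Split each of these into disjoint compact sets by (D). List all the pieces, with multiplicity, as $E_1,E_2,\dots$, adding empty sets if necessary. Then $A\cap F$ is the set of points lying in $E_k$ for infinitely many $k$. Write also $B=\bigcap_k G_k$, with $G_k$ open and decreasing.

Using (D), choose successively countable partitions $\mathcal P_k$ of $F$ into nonempty compact sets. We require that each partition refine the preceding one, and that $1_{E_k}$ and $1_{G_k}$ be constant on each member of $\mathcal P_k$.

A pair $(k,P)$ with $P\in\mathcal P_k$ has finitely many ancestors, namely the pairs $(j,Q)$ with $j<k$ and $P\subset Q\in\mathcal P_j$. So we can enumerate all pairs in such a way that each comes after its ancestors. If $(k,P)$ is the $n$th pair, let $F_n=P$, and let $\alpha_n$ and $\beta_n$ be the values of $1_{E_k\cap G_k}$ and $1_{G_k}$ on $P$.

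If the sets of two distinct pairs meet, one pair is an ancestor of the other. This gives (a). Each $x\in F$ lies in exactly one member of each $\mathcal P_k$. Since $A\subset B$, this gives (b) and (c). ∎

**Proposition 5.** *Let $J$ be a compact interval and let $F\subset\operatorname{int}J$ be compact and nowhere dense. There is a continuous $\psi\colon J\to[0,2]$, equal to $0$ at the left endpoint and to $1$ at the right endpoint, which is correct at every point of $F$ and satisfies*
$$\omega(\psi,I)\ge\frac{|I|}{24|J|}\qquad\text{for every interval }I\subset J. \tag{1}$$

*Proof.* Condition (i) is invariant under affine changes of variable, so assume $J=[0,1]$. If $F=\emptyset$, take $\psi(y)=y$. Otherwise take $F_n,\alpha_n,\beta_n$ from Lemma 4. We construct radii $r_n>0$, with $r_0=1$, and continuous functions $g_n$ on $\mathbb R$. We then put
$$\psi_n(y)=y+\sum_{m=1}^ng_m(y),\qquad \psi=\lim_{n\to\infty}\psi_n.$$

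The functions will have four properties.

- **(G1)** $0\le g_n\le r_n^2$, and $g_n(y)=0$ if $\operatorname{dist}(y,F_n)>r_n$. If $\beta_n=0$, then $g_n=0$.
- **(G2)** $g_n$ is locally Lipschitz off $F$. If $x\in F_n$ and $\alpha_n=1$, then $g_n'(x)=1$. Near every other point of $F$, the function $g_n$ is constant.
- **(G3)** $g_n$ vanishes outside finitely many disjoint intervals $[a,b]\subset(0,1)$, called its *teeth*. Each tooth ends in an interval $[b',b]$ disjoint from $F$, called a *ramp*. The function $g_n$ is nondecreasing on $[a,b']$. On the ramp it is affine with slope at most $-2n-S$, where $S$ is the sum of the Lipschitz constants of $g_1,\dots,g_{n-1}$ on that ramp. The teeth of $g_n$ miss the ramps of $g_1,\dots,g_{n-1}$.
- **(G4)** If $\beta_n=1$ and $x\in F_n$, there is $y\in[0,1]$ with $|y-x|\le r_n^3$ and $|\psi_n(y)-\psi_n(x)|\ge\frac38r_n^2$.

**Step 1: the construction.** Given $g_1,\dots,g_{n-1}$, choose $r_n$ so small that the following hold.

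- **(R1)** $r_n\le r_{n-1}/100$. Also $2^{n+1}r_n\le\operatorname{dist}(F_n,F_m)$ whenever $m<n$ and $F_m\cap F_n=\emptyset$.
- **(R2)** No interval of length at most $r_n$ contains two endpoints of ramps of $g_1,\dots,g_{n-1}$.
- **(R3)** If $m<n$, and either $F_m\cap F_n=\emptyset$ or $\alpha_m=0$, then $g_m$ is constant on $I(x,r_n)$ for every $x\in F_n$.

Condition (R3) can be met by (G2) and the compactness of $F_n$. If $\beta_n=0$, put $g_n=0$, with no teeth. Now suppose $\beta_n=1$.

We first define an auxiliary function $\sigma$. Tile $\mathbb R\setminus F_n$ by intervals $[s,t]$ with $t-s\le\operatorname{dist}([s,t],F_n)^2$. In each tile choose an interval $[s',t']\subset(s,t)\setminus F$. Let $\sigma$ equal $s$ on $[s,s']$, equal $t$ on $[t',t]$, and be affine on $[s',t']$. Put $\sigma(y)=y$ on $F_n$. Then
$$|\sigma(y)-y|\le\operatorname{dist}(y,F_n)^2.$$
So $\sigma$ is continuous and nondecreasing, and $\sigma'=1$ on $F_n$. It is locally Lipschitz off $F_n$ and constant near each point of $F\setminus F_n$.

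Since $F$ is compact and nowhere dense, we can cover $F_n$ by finitely many disjoint, arbitrarily short closed intervals that meet $F_n$ and have endpoints outside $F$. These will be the teeth. Take them so short that:

- they have length at most $r_n^3$;
- they lie in $(0,1)$ and miss all earlier ramps;
- both $\sigma$ and $\psi_{n-1}$ oscillate by at most $r_n^2/8$ on each of them.

In a tooth $[a,b]$ choose $a<a'<b'<b$ so that $[a,a']$ and $[b',b]$ miss $F$. Put
$$g_n(y)=\tfrac12r_n^2+\alpha_n\bigl(\sigma(y)-\sigma(a')\bigr)\qquad(a'\le y\le b').$$
Let $g_n$ be affine on $[a,a']$ and on $[b',b]$, with $g_n(a)=g_n(b)=0$. Let it vanish outside the teeth.

As $b'\to b$, the slope on $[b',b]$ tends to $-\infty$, while $S$ stays bounded. So we can arrange (G3). Properties (G1) and (G2) follow from the definition. For (G4), take $y$ to be the right endpoint of the tooth containing $x$.

By (G1) and (R1),
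$$0\le\sum_{m\ge n}g_m\le2r_n^2. \tag{2}$$
Hence $\psi$ is continuous, $\psi(0)=0$, $\psi(1)=1$, and $0\le\psi\le2$ on $[0,1]$.

**Step 2: the tails cannot cancel a linear function.** We claim that for every integer $k\ge0$, every $\Lambda\in[1,k+1]$ and every closed interval $I\subset[0,1]$,
$$\omega\Bigl(\Lambda\,\mathrm{id}+\sum_{m>k}g_m,\ I\Bigr)\ge\frac{\Lambda|I|}{24}. \tag{3}$$
The case $k=0$ gives (1).

Put $u_n=\Lambda\,\mathrm{id}+\sum_{k<m\le n}g_m$. Call a function $u$ *expanding* on an interval if $|u(s)-u(t)|\ge\Lambda|s-t|$ there. We first observe:

$(*)$ *$u_n$ is expanding on every interval whose interior contains no endpoint of a ramp of $g_{k+1},\dots,g_n$.*

Indeed, if the interior of the interval misses all these ramps, then all the functions $g_m$ in the sum are nondecreasing on it. Otherwise the interval lies in a ramp of some $g_m$ with $k<m\le n$. The later functions vanish there. By (G3), every difference quotient of $u_n$ there is at most $\Lambda-2m\le-\Lambda$. This proves $(*)$.

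Choose $n\ge0$ with $r_{n+1}<|I|\le r_n$. We show that
$$\omega(u_n,I)\ge\Lambda|I|/12. \tag{4}$$
This is clear if $n\le k$, so let $n>k$. By (R2), $I$ contains a closed interval $I'$ of length $|I|/2$ whose interior contains no endpoint of a ramp of $g_1,\dots,g_{n-1}$. By $(*)$, $u_{n-1}$ is expanding on $I'$.

If $g_n$ has a zero in each of the two outer thirds of $I'$, evaluating $u_n$ at these two zeros gives $\omega(u_n,I)\ge\Lambda|I|/6$.

Otherwise one of these thirds lies in the interior of a single tooth of $g_n$. That third contains at most one endpoint of a ramp of $g_n$. So $(*)$ applies to $u_n$ on a subinterval of length $|I|/12$. This proves (4).

By (2), the function in (3) differs from $u_n$ by a function with values in $[0,2r_{n+1}^2]$. Since $2r_{n+1}^2\le|I|/50$, inequality (3) follows from (4).

**Step 3: correctness.** Let $x\in F$. By (G2), each $\psi_k$ is differentiable at $x$, with derivative
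$$\Lambda_k=1+\sum_{m\le k,\ x\in F_m}\alpha_m\in[1,k+1].$$

*Suppose $x\in A$.* Apply (3) with $\Lambda=\Lambda_k$. Since $\psi_k-\Lambda_k\,\mathrm{id}$ has derivative zero at $x$, we get
$$\liminf_{r\to0}\frac{\omega(\psi,I(x,r))}r\ge\frac{\Lambda_k}{12}.$$
By Lemma 4(c), $\Lambda_k\to\infty$. Hence $\operatorname{lip}\psi(x)=\infty$.

*Suppose $x\notin A$.* Choose $k$ such that $\alpha_m=0$ for all $m>k$ with $x\in F_m$. Let $n>k$ be any of the infinitely many indices with $x\in F_n$. By Lemma 4(a) and (R3), each $g_m$ with $k<m<n$ is constant on $I(x,r_n)$. Hence
$$\omega(\psi,I(x,r_n))\le\omega(\psi_k,I(x,r_n))+2r_n^2=O(r_n).$$
So $\operatorname{lip}\psi(x)<\infty$.

*Suppose $x\in B$.* Then (G4) applies for infinitely many $n$. Together with (2), it gives points $y$ with $|y-x|\le r_n^3$ and $|\psi(y)-\psi(x)|\ge r_n^2/4$. So $\operatorname{Lip}\psi(x)=\infty$.

*Suppose $x\notin B$.* Choose $k$ with $x\in F_k$ and $\beta_k=0$. If $n>k$ and $g_n(y)\ne0$, then $\beta_n=1$, so $F_n\cap F_k=\emptyset$. By (G1) and (R1), $|y-x|\ge2^nr_n$. Therefore
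$$0\le\sum_{n>k}g_n(y)\le\sum_{n>k}4^{-n}|y-x|^2\qquad\text{for all }y.$$
So $\psi$ is differentiable at $x$.

These four statements together say that $\psi$ is correct at $x$. ∎

## 4. Correctness everywhere

**Lemma 6.** *Let $U\subset\mathbb R$ be open, let $u,\eta$ be continuous on $U$ with $\eta>0$, let $M\subset\mathbb R$ be closed and nowhere dense, and let $n\ge1$. There is a continuous $v$ on $U$, correct at every point of $M\cap U$, such that $|v-u|\le\eta$ and*
$$\omega\bigl(v,I(x,r)\cap U\bigr)\ge\min\{nr,\ \eta(x)/144\}\qquad(x\in U,\ r>0).$$

*Proof.* Tile $U$, with nodes outside $M$, so finely that each tile $J$ satisfies
$$\max\{\omega(u,J),\ \omega(\eta,J),\ n|J|\}\le\tfrac1{144}\min_J\eta.$$
At the nodes put $v(t_i)=u(t_i)+(-1)^i\eta(t_i)/10$. On $J=[t_i,t_{i+1}]$ put
$$v=v(t_i)+\bigl(v(t_{i+1})-v(t_i)\bigr)\psi_J,$$
where $\psi_J$ is given by Proposition 5 for $F=M\cap J$.

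For every $x\in J$, the number $\Delta=|v(t_{i+1})-v(t_i)|$ lies between $\eta(x)/6$ and $\eta(x)/4$. In particular $\Delta\ne0$, so $v$ is correct on $M\cap J$. Also
$$|v(x)-u(x)|\le|v(t_i)-u(x)|+2\Delta\le\eta(x).$$
Finally, $I(x,r)\cap J$ has length at least $\min\{r,|J|\}$. By (1), the oscillation of $v$ on it is at least
$$\frac{\Delta}{24}\min\Bigl\{\frac r{|J|},1\Bigr\}\ge\min\{nr,\ \eta(x)/144\}.\qquad∎$$

The next lemma is the only place in the construction where (ii) is used.

**Lemma 7.** *Assume (i) and (ii). For each interval $J=[a,b]$ there are a compact set $P_J\subset(a,b)$ and a continuous nondecreasing function $s_J$ on $J$ with the following properties: $s_J(a)=0$, $s_J(b)=1$, $s_J$ is locally constant off $P_J$, and $s_J$ is correct at every point of $P_J$.*

*Proof.* Suppose first that $A\cap(a,b)$ is uncountable. Being Borel, it contains a Cantor set $K$. Choose a binary scheme of closed intervals in $(a,b)$ as follows. At level $k$ there are $2^k$ disjoint intervals of length at most $4^{-k}$, whose interiors meet $K$. Each contains two intervals of the next level.

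Let $P_J\subset K$ be the limit set. Let $s_J$ be the distribution function of the measure on $P_J$ that gives mass $2^{-k}$ to each interval of level $k$. For $x\in P_J$, large $k$, and $4^{-k}\le r\le4^{1-k}$, we have
$$\omega(s_J,I(x,r))\ge2^{-k}\ge\sqrt r/2.$$
So $\operatorname{lip}s_J=\infty$ on $P_J\subset A$.

Otherwise (ii) gives a compact set $P_J\subset(a,b)\setminus B$ of positive measure. Take an $F_\sigma$ set $E\subset P_J$ with $|E|=|P_J|$ consisting of density points of $P_J$, and let $\varphi$ be given by (Q4). Then $s_J(y)=\int_a^y\varphi\big/\int_a^b\varphi$ is differentiable everywhere and has the required properties. ∎

**Proposition 8.** *Assume (i) and (ii). There is a continuous $f\colon\mathbb R\to\mathbb R$ that is correct at every point and smooth on $\mathbb R\setminus\overline B$.*

*Proof.* **Initial step.** Borel sets have the Baire property. So there are open sets $O_1,O_2$ such that $A\,\triangle\, O_1$ and $(B\setminus A)\,\triangle\, O_2$ are meagre. Put $O_0=\mathbb R\setminus\overline B$.

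These three open sets are disjoint, because their pairwise intersections are meagre. Their union is dense: in an interval missing $O_0$, the set $B$ is a dense $G_\delta$, so the interval meets $O_1\cup O_2$. Thus $Z=\mathbb R\setminus(O_0\cup O_1\cup O_2)$ is closed and nowhere dense.

Lemma 6 gives a continuous $v_0$ on $\mathbb R$ that is correct on $Z$. On $O_0$, replace it by a smooth function that differs from it by at most $\delta_{\overline B}$. The resulting function $f_0$ is continuous, and it is correct on the closed set
$$H_0=Z\cup O_0=\mathbb R\setminus(O_1\cup O_2).$$
Note that $H_0$ contains $\partial O_1$ and $\partial O_2$.

Choose closed nowhere dense sets $M_1,M_2,\dots$ whose union contains
$$\mathbb Q\ \cup\ (O_1\setminus A)\ \cup\ \bigl(O_2\setminus(B\setminus A)\bigr).$$
Put $\kappa=1/2000$.

**Inductive step.** Suppose $f_{n-1}$ is continuous, and correct on a closed set $H_{n-1}\supset H_0$. Put
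$$H_n'=H_{n-1}\cup M_n,\qquad \eta_{n-1}=\kappa^{n-1}\delta_{H_{n-1}},\qquad \zeta_n=\kappa^n\delta_{H_n'}.$$
Apply Lemma 6 on $\mathbb R\setminus H_{n-1}$ with the data $f_{n-1},\eta_{n-1},M_n,n$, and extend the result by $f_{n-1}$ on $H_{n-1}$. This gives a continuous $v_n$ that is correct on $H_n'$ and satisfies
$$|v_n-f_{n-1}|\le\eta_{n-1},\qquad \omega(v_n,I(x,r))\ge\min\{nr,\ \eta_{n-1}(x)/144\} \tag{5}$$
for all $x$ and all $r>0$.

Next we flatten $v_n$ inside $O_2$. Tile $W_n=O_2\setminus H_n'$ so that $\omega(v_n,J)\le\min_J\zeta_n$ for every tile $J$. On a tile $J=[a,b]$, use Lemma 7 to put
$$f_n=v_n(a)+\bigl(v_n(b)-v_n(a)\bigr)s_J.$$
Outside $W_n$ put $f_n=v_n$. Let $H_n$ be the union of $H_n'$ and the sets $P_J$ of those tiles for which $v_n(a)\ne v_n(b)$.

We have $|f_n-v_n|\le\zeta_n$. The tiling is locally finite in $W_n$, and $\partial W_n\subset H_n'$. Hence $H_n$ is closed, and $f_n$ is continuous, correct on $H_n$, and locally constant on $O_2\setminus H_n$.

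**The limit.** We have $\eta_n\le\zeta_n\le\kappa\eta_{n-1}$. So $f_n$ and $v_n$ converge uniformly to the same continuous function $f$, and
$$|f-v_n|\le3\zeta_n\quad(n\ge1),\qquad |f-f_n|\le2\eta_n\quad(n\ge0). \tag{6}$$
By the second inequality, $f$ is correct on every $H_n$. Also $f=f_0$ on $O_0$, so $f$ is smooth there.

It remains to consider a point $x\notin\bigcup_nH_n$. All the numbers $\eta_n(x)$ are positive. Since $\zeta_n$ is $1$-Lipschitz, (5) and (6) give
$$\omega(f,I(x,r))\ge\min\Bigl\{nr,\frac{\eta_{n-1}(x)}{144}\Bigr\}-6\zeta_n(x)-6r \tag{7}$$
for all $n\ge1$ and $r>0$. By the choice of $\kappa$,
$$6\zeta_n(x)\le\eta_{n-1}(x)/288. \tag{8}$$
By the choice of the sets $M_n$, there are two cases.

*Case 1: $x\in O_1\cap A$.* We have $H_n\setminus H_n'\subset O_2$, and there is a point of $H_0$ between $x$ and any point of $O_2$. Hence $\zeta_n(x)=\eta_n(x)$ for all $n\ge1$.

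Given $r>0$, let $n=n(r)\ge1$ be the least integer with $\eta_n(x)\le nr/12$. Then $n(r)\to\infty$ as $r\to0$. For small $r$, minimality gives $\eta_{n-1}(x)>(n-1)r/12$. By (8) and the choice of $n$, the term $6\zeta_n(x)$ is at most half the minimum in (7). Therefore
$$\frac{\omega(f,I(x,r))}{r}\ge\frac{n(r)-1}{3456}-6\longrightarrow\infty.$$
So $\operatorname{lip}f(x)=\infty$.

*Case 2: $x\in O_2\cap(B\setminus A)$.* Take $r=\eta_{n-1}(x)/(144n)$ in (7). With (8), this gives $\omega(f,I(x,r))\ge(n/2-6)r$. So $\operatorname{Lip}f(x)=\infty$.

Now let $\rho_n=\operatorname{dist}(x,H_n)>0$. Then $\rho_n\to0$, because $\bigcup_n H_n\supset\mathbb Q$. The interior of $I(x,\rho_n)$ lies in $O_2\setminus H_n$, so $f_n$ is constant on $I(x,\rho_n)$. On this interval $\eta_n\le4\rho_n^2$. By (6), $\omega(f,I(x,\rho_n))\le16\rho_n^2$. So $\operatorname{lip}f(x)=0$.

In both cases $f$ is correct at $x$. ∎

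## 5. Proofs of Theorem 1 and Corollary 2

**Necessity.** Conditions (i) and (iv) follow from (Q1), (Q3) and the definitions.

For (ii), suppose that $\ell_f^\infty\cap I$ is countable. Restrict $f$ to a compact subinterval of $I$, extend it continuously by constants, and apply (Q2). It follows that $f$ is differentiable on a subset of $I$ of positive measure. This subset misses $L_f^\infty$.

For (iii), the set $\mathbb L_f^\infty$ is clearly closed and contains $L_f^\infty$. An open interval that misses $L_f^\infty$ is covered by the closed sets
$$\{x: q_f(x,r)\le k\text{ for all }0<r\le1/k\},\qquad k\ge1.$$
By Baire's theorem, one of them contains a subinterval, and $f$ is Lipschitz on that subinterval. Hence $\operatorname{int}\mathbb L_f^\infty\subset\overline{L_f^\infty}$.

**Sufficiency.** Take $f$ from Proposition 8. Then $\ell_f^\infty=A$ and $L_f^\infty=N_f=B$. The set $N\setminus B$ is a null $G_{\delta\sigma}$ set, so (Q3) gives a Lipschitz function $z$ with $N_z=N\setminus B$.

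Tile $\mathbb R\setminus\partial C$ by intervals $J_1,J_2,\dots$. Choose smooth functions $w_i$, supported in $\operatorname{int}J_i$, with $|w_i|\le\delta_{\partial C}$ and $\max|w_i'|\ge i$. Their sum $w$ is differentiable everywhere and smooth off $\partial C$. Since $\partial C$ is nowhere dense, every neighbourhood of one of its points contains infinitely many tiles. So $\mathbb L_w^\infty=\partial C$.

Let $h=f+z+w$. Since $\operatorname{Lip}(z+w)$ is finite everywhere, $\ell_h^\infty=A$ and $L_h^\infty=B$. Off $B$, the function $f+w$ is differentiable, so $N_h=N$. Off $\overline B$, the function $f+z$ is locally Lipschitz. Hence $\mathbb L_h^\infty=\overline B\cup\partial C$, which equals $C$ by (iii). ∎

**Proof of Corollary 2.** In each part, necessity follows from Theorem 1. For sufficiency, apply Theorem 1 with $C=\overline B$ and the following choices.

For (a), let $B=N$ be a $G_\delta$ set containing $A$ with $|B\setminus A|=0$. If $|I\setminus B|=0$, then $A\cap I$ has positive measure, so (ii) holds.

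For (b), take $B=N=\mathbb R$.

For (c), take $A=\emptyset$, let $B$ be the given trim set, and let $N$ be the given union. ∎

## 6. Higher dimensions

In this section $D(x,r)$ denotes a closed ball in $\mathbb R^d$, and $|E|$ denotes the outer Lebesgue measure of a set $E\subset\mathbb R$.

**Lemma 9.** *Let $f\colon\mathbb R^d\to\mathbb R$ be continuous, and let $\lambda,\rho>0$. Let $S=[a,b]$ be a segment of length at most $\rho$ with $|f(a)-f(b)|>6\lambda\rho$. Suppose that $\operatorname{lip}f=\infty$ at $\mathcal H^1$-almost every point of $S$. Then there is $x\in S\cap\ell_f^\infty$ with $q_f(x,r)>\lambda$ for all $0<r\le\rho$.*

*Proof.* Let $\Gamma$ be the line containing $S$. We start with a covering estimate. Let $E\subset V\subset\Gamma$ and $\mu>0$. Suppose that each $x\in E$ has a radius $r_x>0$ with $q_f(x,r_x)\le\mu$ and $\Gamma\cap D(x,r_x)\subset V$. Then
$$|f(E)|\le2\mu\,\mathcal H^1(V). \tag{9}$$
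To see this, let $\Omega$ be the union of the open intervals $\Gamma\cap\operatorname{int}D(x,r_x)$. Any compact subset of $\Omega$ is covered by finitely many of these intervals, with overlap at most two. The image of each interval has measure at most $\mu$ times its length. Exhausting $\Omega$ by compact sets gives (9).

Let $E_1$ be the set of $x\in S$ with $q_f(x,r)\le\lambda$ for some $r\le\rho$. Applying (9) with $V$ a segment of length $3\rho$ gives $|f(E_1)|\le6\lambda\rho$.

Let $E_2=S\setminus\ell_f^\infty$. For each integer $\mu\ge1$, we can apply (9) to the $\mathcal H^1$-null set $S\cap\{\operatorname{lip}f<\mu\}$, with $V$ relatively open and of arbitrarily small length. Hence $|f(E_2)|=0$.

Since $|f(S)|>6\lambda\rho$, some point of $S$ lies outside $E_1\cup E_2$. ∎

**Proof of Theorem 3(a).** Let $\mathcal L$ be the family of lines through two points of $\mathbb Q^d$. Since $d\ge2$, there is a countable dense set $Y$ disjoint from $\bigcup\mathcal L$. Let $\mathcal L'$ be the family of lines through two points of $Y$.

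The set $\bigcup\mathcal L'$ is Lebesgue null and meets each line of $\mathcal L$ in a countable set. By outer regularity, it is contained in a Lebesgue null set $T=\bigcap_{n\ge1}T_n$, with each $T_n$ open, such that $\mathcal H^1(T\cap\Gamma)=0$ for every $\Gamma\in\mathcal L$. Put
$$A_1=\mathbb R^d\setminus T,\qquad A_0=A_1\cap\bigcup\mathcal L.$$
Both are $F_\sigma$ sets. Suppose that $f$ is continuous and $A_0\subset\ell_f^\infty$. We shall find a point of $\ell_f^\infty\cap T$.

Put $T_0=\mathbb R^d$ and $\rho_{-1}=1$, and take any $x_0\in A_0$. Given $x_n\in T_n\cap\ell_f^\infty$, choose $\rho_n$ with
$$0<\rho_n\le\rho_{n-1}/2,\qquad D(x_n,2\rho_n)\subset T_n,\qquad q_f(x_n,\rho_n)>6(n+1).$$
Consider the pairs $(a,b)$ of points of $\operatorname{int}D(x_n,\rho_n)$ satisfying
$$|a-b|<\rho_n,\qquad |f(a)-f(b)|>6(n+1)\rho_n.$$
They form a nonempty open set. It contains a pair from $Y\times Y$, and for this pair $[a,b]\subset T_{n+1}$. This inclusion is also an open condition on $(a,b)$. So we can move $a$ and $b$ into $\mathbb Q^d$ while keeping all these properties.

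Now almost every point of $[a,b]$ lies in $A_0$. Lemma 9 gives a point
$$x_{n+1}\in T_{n+1}\cap\ell_f^\infty\cap D(x_n,\rho_n)$$
with $q_f(x_{n+1},r)>n+1$ for all $0<r\le\rho_n$. This completes the induction.

The points $x_n$ converge to a point $x$ with $|x-x_n|\le2\rho_n$ for all $n$. Hence $x\in T$. If $n\ge1$ and $4\rho_n\le r\le4\rho_{n-1}$, then $D(x_n,r/4)\subset D(x,r)$, so
$$2r\,q_f(x,r)\ge\frac r4\,q_f(x_n,r/4)\ge\frac{nr}4.$$
Thus $\operatorname{lip}f(x)=\infty$, although $x\notin A_1$. ∎

**Proof of Theorem 3(b).** Compact sets of zero length are totally disconnected. By (D), $A$ is a disjoint union of a finite or infinite sequence of nonempty compact sets $F_n$; if $A=\emptyset$, take $f=0$.

We construct disjoint compact sets $K_n$ with $K_n\cap A=F_n$, and continuous functions $g_n$. Write $H_n=K_1\cup\dots\cup K_n$ and $H_0=\emptyset$. We require that:

- $g_n$ is locally constant off $K_n$ and locally Lipschitz off $F_n$;
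- $\operatorname{lip}g_n=\infty$ on $F_n$;
- $0\le g_n\le2^{-n}\delta_{H_{n-1}}$.

At step $n$ we have $F_n\cap H_{n-1}=\emptyset$. Let $u=\operatorname{dist}(\cdot,F_n)$. Since $F_n$ is compact and nowhere dense, there is a strictly decreasing sequence $t_j\to0$ such that $\max_{D(x,4^{-j})}u\ge t_j$ for all $x\in F_n$. Since $u$ is Lipschitz, $|u(A)|=0$. Choose compact sets $P_j\subset(t_{j+1},t_j)\setminus u(A)$ of positive measure, and put
$$g_n(y)=\sum_{j\ge j_0}2^{-j}\frac{|P_j\cap(u(y),\infty)|}{|P_j|},\qquad K_n=u^{-1}\Bigl(\{0\}\cup\bigcup_{j\ge j_0}P_j\Bigr).$$

Then $K_n$ is compact, $K_n\cap A=F_n$, and the first requirement holds. If $x\in F_n$, $j\ge j_0$ and $u(y)\ge t_j$, then $g_n(x)-g_n(y)\ge2^{-j}$. Hence $q_{g_n}(x,r)\ge2^{j-2}$ for $4^{-j}\le r\le4^{1-j}$, which gives the second requirement. Finally, $g_n\le2^{1-j_0}$, and both $K_n$ and the support of $g_n$ lie in $\{u\le t_{j_0}\}$. So for large $j_0$ the third requirement holds and $K_n$ misses $H_{n-1}$.

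Let $f=\sum_n g_n$, which is continuous. At a point of $K_n$, the earlier summands are locally constant, and the sum of the later ones has derivative zero. So $\ell_f^\infty\cap K_n=F_n$.

Now let $x\notin\bigcup_n K_n$, and put $\rho_n=\operatorname{dist}(x,H_n)$. If $\inf_n\rho_n>0$, then $f$ is constant near $x$. Otherwise $\rho_n\to0$. On $D(x,\rho_n)$, the functions $g_1,\dots,g_n$ are constant, and the sum of the others lies between $0$ and $4\rho_n^2$. So $\operatorname{lip}f(x)=0$. Therefore $\ell_f^\infty=A$. ∎
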